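# TEMPLATE ITERATIONS WITH VERTICAL SUPPORT RESTRICTIONS: MAD SPECTRA WITH SINGULAR MINIMUM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The mad spectrum is the set of sizes of infinite mad families. Shelah and Spinas solved the problem of prescribing this set when its minimum $\vartheta$ satisfies $\vartheta^{<\vartheta}=\vartheta$, which leaves out every singular minimum. We combine Mejía's vertical support restrictions with iterations along templates to treat that case.

Let $C$ be a set of uncountable cardinals that has a maximum, is closed under singular limits, and contains the successor of each of its members of countable cofinality. We show that, over the constructible universe, $C$ is the mad spectrum of a ccc extension. No condition is imposed on the minimum of $C$.

## 1. INTRODUCTION

**Background.** The *mad spectrum*, denoted by $\mathrm{spec}$, is the set of cardinalities of infinite maximal almost disjoint (mad) families on $\omega$. Its minimum is $\mathfrak a$ and its maximum is $\mathfrak c$. Hechler [Hec72] proved that it is closed under singular limits, and he introduced a poset that adds a mad family of any given uncountable size.

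The problem of deciding which sets can be $\mathrm{spec}$ was taken up by Blass [Bla93]. Under GCH, he realized closed sets $C$ of uncountable cardinals that contain $\aleph_1$, all uncountable cardinals up to $|C|$, and the successors of their members of countable cofinality. Shelah and Spinas [SS15] removed these extra requirements and solved the problem under the assumption that $\vartheta=\min C$ satisfies $\vartheta^{<\vartheta}=\vartheta$. Their minimum is therefore regular.

A singular minimum presents a different difficulty. Since $\mathfrak b\le\mathfrak a$ and $\mathfrak b$ is regular, increasing $\mathfrak b$ cannot exclude all the smaller mad families. Singular values of $\mathfrak a$ are known from Shelah's template iterations. Shelah [She04] obtained $\mathfrak a=\mathfrak c$ singular of uncountable cofinality. Brendle [Bre03] obtained $\mathfrak a=\aleph_\omega$, with $\mathfrak c=\aleph_{\omega+1}$ when the ground model satisfies GCH. As far as we know, no method was available to choose which cardinals between a singular $\mathfrak a$ and $\mathfrak c$ belong to $\mathrm{spec}$.

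**Objective.** We provide such a method. Call a set $C$ of uncountable cardinals *admissible* if

1. $C$ has a maximum,
2. $C$ contains every singular cardinal that is a limit of members of $C$, and
3. $\kappa^+\in C$ whenever $\kappa\in C$ has countable cofinality.

**Main Theorem.** *Assume GCH and global square (for instance, $V=L$). Let $C$ be admissible and let $\theta$ be regular, with either $\aleph_2\le\theta\le\min C$ or $\theta=\aleph_1=\min C$. Then some ccc poset forces $\mathrm{spec}=C$ and $\mathfrak b=\mathfrak d=\theta$.*

For example, the spectrum can be $\{\aleph_{\omega_1},\aleph_{\omega_1+\omega_1}\}$ or $\{\aleph_\omega,\aleph_{\omega+1},\aleph_{\omega+7}\}$. The range of $\theta$ is optimal, because $\mathfrak b\le\mathfrak a$ and because $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$ by a theorem of Pelayo Gómez [Pel26].

The theorem falls short of a full characterization in one respect. Clauses 1 and 2 hold for $\mathrm{spec}$ in ZFC, but clause 3 does not, by [SS15]. We do not know whether clause 3 can be dropped when the minimum is singular (Question 5.4).

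**Methods.** Mejía [Mej18, Thm. 3.32 and 4.1] preserves Hechler's mad family, whatever the cofinality of its size, by regarding its index set as the vertical component of an iteration. The iterands are restricted so that each real belongs to a part of the extension that omits some vertical coordinate. An omitted coordinate then provides a member of the family that meets the real.

We use this idea with a template in place of the horizontal ordinal. We first add Hechler's families, for all sizes in $C$ at once. We then iterate Hechler's dominating forcing along a template of size at most $\min C$, restricting each iterand to a part of the vertical component. The families survive for the same reason as in [Mej18].

The sizes outside $C$ are excluded by isomorphisms of names. Above $\min C$, only vertical coordinates have to be moved, as in [Bla93]. Below $\min C$, horizontal coordinates have to be moved as well.

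Templates, and the idea of copying a sequence of names into its limit position, are due to Shelah [She04]. Our template is a variant of his. Correct systems, and the addition of Hechler's family along a template, are due to Brendle [Bre02, Bre03, Bre23]. Global square is used only when $\min C$ is singular, to leave enough room at the limit positions. We prove all the facts about templates that we need.

**Structure of the paper.** Section 2 develops template iterations with vertical support restrictions. Section 3 proves two preservation results, one for mad families and one for forcing statements under isomorphisms. Section 4 constructs the template. Section 5 proves the Main Theorem.

**Some notation.** For posets $\mathbb P\subseteq\mathbb Q$, a condition $r\in\mathbb P$ is a *reduction* of $q\in\mathbb Q$ if every extension of $r$ in $\mathbb P$ is compatible with $q$. We write $\mathbb P\lessdot\mathbb Q$ if the two posets agree on order and incompatibility and every $q\in\mathbb Q$ has a reduction. This relation is absolute for transitive models containing both posets.

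The poset $\mathbb D$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$. Here $(t,g)\le(s,f)$ iff $s\subseteq t$, $f\le g$, and $f(n)\le t(n)$ for $|s|\le n<|t|$. If $d$ is the generic real, then $(s,f)$ is in the generic filter iff $s\subseteq d$ and $f(n)\le d(n)$ for all $n\ge|s|$. In $\mathbb P*\dot{\mathbb D}$ we only use conditions whose stem $s$ is given in the ground model. Since $\mathbb D$ is Suslin ccc, $\mathbb P\lessdot\mathbb Q$ implies $\mathbb P*\dot{\mathbb D}\lessdot\mathbb Q*\dot{\mathbb D}$ (see [JS88]).

We use the standard *Borel reading of names*. Suppose that a ccc poset adds reals $\dot r_i$, and that each statement "$p\in\dot G$" is forced to be equivalent to a Borel statement about countably many of them. Then every name for a real is forced to equal a ground model Borel function of countably many $\dot r_i$.

A cardinal $\chi$ is *good* if it is regular and $|\alpha|^{\aleph_0}<\chi$ for all $\alpha<\chi$. The $\Delta$-system lemma holds for families of $\chi$ many countable sets when $\chi$ is good.

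## 2. TEMPLATE ITERATIONS WITH VERTICAL SUPPORT RESTRICTIONS

**Definition 2.1** (Brendle, see [Bre23, Sect. 1]). Posets $\mathbb P_\wedge\lessdot\mathbb P_0,\mathbb P_1\lessdot\mathbb P_\vee$ form a *correct system* if any $p_0\in\mathbb P_0$ and $p_1\in\mathbb P_1$ with a common reduction in $\mathbb P_\wedge$ are compatible in $\mathbb P_\vee$.

**Lemma 2.2** (Brendle). *If $\langle\mathbb P_\wedge,\mathbb P_0,\mathbb P_1,\mathbb P_\vee\rangle$ is correct, then so are*

(a) $\langle\mathbb P_\wedge,\mathbb P_0,\mathbb P_1*\dot{\mathbb D},\mathbb P_\vee*\dot{\mathbb D}\rangle$ *and*

(b) $\langle\mathbb P_\wedge*\dot{\mathbb D},\mathbb P_0*\dot{\mathbb D},\mathbb P_1*\dot{\mathbb D},\mathbb P_\vee*\dot{\mathbb D}\rangle$.

*Proof.* Item (a) holds because a reduction of $(p_1,\dot q)$ is a reduction of $p_1$.

For (b), let $(r,(s,\dot f))$ be a common reduction of $(p_i,(s_i,\dot f_i))$, $i<2$. By extending it, assume $|s|\ge|s_0|,|s_1|$. Some $p_0'\le p_0,r$ in $\mathbb P_0$ forces $(s,\dot f_0)\le(s_0,\dot f_0)$. Let $r'\le r$ be a reduction of $p_0'$.

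Since $(r',(s,\dot f))$ is still a common reduction, some $p_1'\le p_1,r'$ in $\mathbb P_1$ forces $(s,\dot f_1)\le(s_1,\dot f_1)$. A reduction of $p_1'$ below $r'$ is a common reduction of $p_0'$ and $p_1'$, so these have a common extension $p$. Then $(p,(s,\max\{\dot f_0,\dot f_1\}))$ extends both conditions. $\square$

**Definition 2.3.** A *template* is a linear order $L$ together with families $\mathcal I_x$, $x\in L$, that satisfy the following, where $L_x:=\{y\in L:y<x\}$.

(T1) $\mathcal I_x$ is a possibly improper ideal on $L_x$ that contains all finite subsets of $L_x$.

(T2) $\mathcal I_x\subseteq\mathcal I_y$ whenever $x<y$.

(T3) There is no sequence $\langle x_n:n<\omega\rangle$ such that $\{x_m:m>n\}\in\mathcal I_{x_n}$ for all $n$.

For $E,D\subseteq L$, write $E\prec D$ if $E\subseteq D$ and $E\in\mathcal I_x$ for some $x\in D$. By (T3), $\prec$ is well-founded.

For the rest of this section and the next, fix a template $L$, an uncountable set $\Gamma$ of *colours*, and uncountable cardinals $k(\gamma)\ge|L|$ for $\gamma\in\Gamma$. All subsets of $L$ that we consider belong to the ground model $V$.

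**Definition 2.4.** The *vertical component* is
$$\Omega:=\{(x,\gamma,i):x\in L,\ \gamma\in\Gamma,\ i<k(\gamma)\}.$$
For $l=(x,\gamma,i)$, call $\mathrm{pos}(l):=x$ the *position* of $l$ and $\gamma$ its *colour*.

A condition in $\mathbb H$ is a triple $(F,n,h)$ with $F\in[\Omega]^{<\aleph_0}$, $n<\omega$ and $h:F\times n\to2$. Put $(F',n',h')\le(F,n,h)$ if $F\subseteq F'$, $n\le n'$, $h\subseteq h'$ and, for every $j\in[n,n')$ and every colour, at most one $l\in F$ of that colour has $h'(l,j)=1$.

This is a presentation of the finite support product of Hechler's posets, one for each colour. It is ccc by a $\Delta$-system argument. It adds infinite sets $a_l\subseteq\omega$ for $l\in\Omega$, and each
$$\mathcal A_\gamma:=\{a_l:l\text{ has colour }\gamma\}$$
is an almost disjoint family of size $k(\gamma)$. A condition $(F,n,h)$ is in the generic filter iff $h$ agrees with the $a_l$ and any two $a_l$, $l\in F$, of the same colour are disjoint above $n$.

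For $\Omega'\subseteq\Omega$, the conditions with $F\subseteq\Omega'$ form a complete subposet $\mathbb H_{\Omega'}$, and restriction gives a reduction. Let $G$ be $\mathbb H$-generic. For an initial segment $I$ of $L$, put
$$\Omega_I:=\{l\in\Omega:\mathrm{pos}(l)\in I\},\qquad M_I:=V[G\cap\mathbb H_{\Omega_I}].$$
We abbreviate $\Omega_x:=\Omega_{L_x}$ and $M_x:=M_{L_x}$.

**Definition 2.5.** Work in $V[G]$. A *condition* is a finite function $p$ with $\mathrm{dom}\,p\subseteq L$ such that each $p(x)$ is a triple $(s,B,f)$, where

(i) $s\in\omega^{<\omega}$,

(ii) $B\in\mathcal I_x$ is countable, and

(iii) $f:(\omega^\omega)^B\to\omega^\omega$ is a Borel function coded in $M_x$.

The *support* $\mathrm{supp}\,p$ is the union of $\mathrm{dom}\,p$ with all these sets $B$. For $D\subseteq L$, let $\mathbb Q_D$ be the set of conditions with support contained in $D$. Let $\dot d_x$ name the union of the stems at $x$ of the conditions in the generic filter. We read $p(x)$ as a name for $(s,f(\dot d{\restriction}B))\in\mathbb D$.

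Put $q\le p$ if $\mathrm{dom}\,p\subseteq\mathrm{dom}\,q$ and, for each $x\in\mathrm{dom}\,p$,
$$q{\restriction}L_x\Vdash_{\mathbb Q_E}q(x)\le p(x).$$
Here $E$ is the union of the supports of $p{\restriction}(L_x\cup\{x\})$ and $q{\restriction}(L_x\cup\{x\})$, with $x$ removed.

By (T1) and (T2), $E\in\mathcal I_x$. Hence $E\prec D$ when $p,q\in\mathbb Q_D$, and the order is defined by recursion on $\prec$, simultaneously with the proof of the next theorem.

Clause (iii) is the vertical support restriction. If $D$ is contained in an initial segment $I$, then the definition of $\mathbb Q_D$ can be carried out in $M_I$. The result is the same, because the forcing relation for Borel statements is absolute. Thus $\mathbb Q_D\in M_I$.

**Theorem 2.6.** *For every $D\subseteq L$:*

(a) *$\mathbb Q_D$ is a ccc poset and it forces $\dot d_x\in\omega^\omega$ for $x\in D$. A condition $p$ is in the generic filter iff, whenever $p(x)=(s,B,f)$, we have $s\subseteq d_x$ and $f(d{\restriction}B)(n)\le d_x(n)$ for all $n\ge|s|$.*

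(b) *$\mathbb Q_A\lessdot\mathbb Q_D$ for every $A\subseteq D$.*

(c) *$\langle\mathbb Q_{A\cap A'},\mathbb Q_A,\mathbb Q_{A'},\mathbb Q_D\rangle$ is correct for all $A,A'\subseteq D$.*

(d) *If $x\in D$, $E\subseteq D$ and $E\in\mathcal I_x$, then $\mathbb Q_{E\cup\{x\}}$ is equivalent to $\mathbb Q_E*\dot{\mathbb D}$ as computed in $M_x$.*

*Proof.* We use induction on $\prec$. The case $D=\emptyset$ is trivial.

Let $x$ and $E$ be as in (d), and put $F:=E\cup\{x\}$. The theorem holds for $E$ and for its subsets. By (b) for $E$, the forcing relation in Definition 2.5 at the coordinate $x$ may be evaluated in $\mathbb Q_E$. By (a) for $E$ and Borel reading in $M_x$, every $\mathbb Q_E$-name in $M_x$ for a member of $\omega^\omega$ is equivalent to some $f(\dot d{\restriction}B)$ as in Definition 2.5. The set $B$ can be taken in $V$ because $\mathbb H$ is ccc. This proves (d), and with it the description of the generic filter of $\mathbb Q_F$.

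For $A\subseteq F$, the poset $\mathbb Q_A$ is therefore either $\mathbb Q_{A\cap E}$ or $\mathbb Q_{A\cap E}*\dot{\mathbb D}$, computed in $M_x$. Applying Lemma 2.2 in $M_x$ gives (b) and (c) for $F$. Both statements are absolute, so they hold in $V[G]$.

The sets $F$ of this form are directed by (T1) and (T2), and $\mathbb Q_D$ is the union of the corresponding $\mathbb Q_F$. It follows that $\mathbb Q_D$ is a poset. It also follows that, for $A\subseteq D$, conditions of $\mathbb Q_A$ that are compatible in $\mathbb Q_D$ are compatible in $\mathbb Q_A$.

To prove (b), let $p\in\mathbb Q_F$ and let $r\in\mathbb Q_{A\cap F}$ be a reduction of $p$. Given $q\le r$ in $\mathbb Q_A$, choose $F'\supseteq F$ of the above form with $q\in\mathbb Q_{F'}$. A reduction of $q$ to $\mathbb Q_{A\cap F}$ below $r$ is a common reduction of $p$ and $q$. By (c) for $F'$, applied to $F$ and $A\cap F'$, the conditions $p$ and $q$ are compatible. So $r$ is a reduction of $p$ to $\mathbb Q_A$.

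For (c), put the two conditions and their common reduction into a single $\mathbb Q_F$, and use (c) for $F$.

The description of the generic filter passes from the $\mathbb Q_F$ to $\mathbb Q_D$ by (b). Finally, two conditions with the same stems on their common domain are compatible, since we can take the maxima of their functions. The ccc follows by a $\Delta$-system argument. $\square$

Put $\mathbb P_D:=\mathbb H*\dot{\mathbb Q}_D$ and $\mathbb P:=\mathbb P_L$. These posets are ccc, and $\mathbb P_D\lessdot\mathbb P$.

**Corollary 2.7.** *Every $\mathbb P$-name for a real is forced to equal $g(\dot a{\restriction}W,\dot d{\restriction}S)$ for some countable $W\subseteq\Omega$ and $S\subseteq L$ and some Borel function $g$ coded in $V$.*

*Proof.* By Theorem 2.6(a) and the ccc, the name is forced to equal $\dot f(\dot d{\restriction}S)$ for a countable $S\in V$ and an $\mathbb H$-name $\dot f$ for a Borel function. By the ccc, the Borel rank of $\dot f$ has a countable bound in $V$. Induction on this rank, with Borel reading for $\mathbb H$, shows that $\dot f$ is forced to equal $g(\dot a{\restriction}W,\cdot)$ for suitable $g$ and $W$. $\square$

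## 3. PRESERVATION PROPERTIES

3.1. **Preservation of mad families.** The following is the version of [Mej18, Thm. 3.32] for our iterations. The density argument goes back to [BF11, Lemmas 4 and 11].

**Theorem 3.1.** *Let $\theta$ be uncountable and regular. Assume that $L$ is the increasing union of initial segments $L^\alpha$, $\alpha<\theta$, and that $L^\alpha\in\mathcal I_{x_\alpha}$ for some $x_\alpha\in L$. Then $\mathbb P$ forces that $\mathfrak b=\mathfrak d=\theta$ and that every $\mathcal A_\gamma$ is mad.*

*Proof.* Let $N_\alpha$ be the $\mathbb Q_{L^\alpha}$-generic extension of $M_{L^\alpha}$. By Corollary 2.7, every real belongs to some $N_\alpha$. By Theorem 2.6(d), $d_{x_\alpha}$ dominates $N_\alpha\cap\omega^\omega$. Hence $\mathfrak b=\mathfrak d=\theta$.

Fix a colour $\gamma$ and an infinite set $b\subseteq\omega$ in $N_\alpha$. If finitely many $a_{l'}\in\mathcal A_\gamma$ with $l'\in\Omega_{L^\alpha}$ almost cover $b$, then one of them has infinite intersection with $b$. So assume that this does not happen, and choose $l\notin\Omega_{L^\alpha}$ of colour $\gamma$.

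Both $\mathbb Q_{L^\alpha}$ and the quotient $\mathbb H/(G\cap\mathbb H_{\Omega_{L^\alpha}})$ belong to $M_{L^\alpha}$. By the product lemma, $G$ is generic for this quotient over $N_\alpha$.

Let $(F,n,h)$ be in the quotient, with $l\in F$. There are arbitrarily large $j\in b\smallsetminus n$ that belong to no $a_{l'}$ with $l'\in F\cap\Omega_{L^\alpha}$ of colour $\gamma$. Extend the condition to height $j+1$ as follows. Fill the rows in $\Omega_{L^\alpha}$ according to their generic sets, put a $1$ at $(l,j)$, and put $0$ everywhere else. The result is an extension in the quotient that forces $j\in\dot a_l$. By density, $a_l\cap b$ is infinite. $\square$

3.2. **Preservation of forcing statements.** Each $\mathbb P_S$ contains all of $\mathbb H$. An isomorphism between subsets of $L$ must therefore also respect the way in which the rest of $L$ lies among their points.

**Definition 3.2.** For $S\subseteq L$ and $y\in L$, put $\mathrm{cut}_S(y):=\{x\in S:x\le y\}$. An *isomorphism* between countable sets $S_1,S_2\subseteq L$ is an increasing bijection $\varphi:S_1\to S_2$ such that

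(I1) for $x\in S_1$ and $E\subseteq S_1$, $E\in\mathcal I_x$ iff $\varphi[E]\in\mathcal I_{\varphi(x)}$, and

(I2) $\{\varphi[\mathrm{cut}_{S_1}(y)]:y\in L\}=\{\mathrm{cut}_{S_2}(y):y\in L\}$.

**Lemma 3.3.** *Let $\varphi:S_1\to S_2$ be an isomorphism. For $i=1,2$, let $W_i\subseteq\Omega$ be countable with all positions in $S_i$. Let $\psi:W_1\to W_2$ be a bijection such that $\mathrm{pos}\circ\psi=\varphi\circ\mathrm{pos}$ and such that $l,l'$ have the same colour iff $\psi(l),\psi(l')$ do. Then, for every Borel set $X$,*
$$\Vdash_{\mathbb P}(\dot a{\restriction}W_1,\dot d{\restriction}S_1)\in X\quad\text{iff}\quad\Vdash_{\mathbb P}(\dot a\circ\psi,\dot d\circ\varphi)\in X.$$

*Proof.* The two statements can be evaluated in $\mathbb P_{S_1}$ and $\mathbb P_{S_2}$, respectively. The colours may have different sizes, so we first make their sizes equal.

Let $K$ be generic for the $\sigma$-closed collapse of $|\Omega|$ to $\aleph_1$. In $V[K]$, the poset $\mathbb H$ is still ccc and has no new countable subsets. Hence, for $G$ generic over $V[K]$, the models $V[K][G\cap\mathbb H_{\Omega_x}]$ and $V[G\cap\mathbb H_{\Omega_x}]$ have the same reals. So Definition 2.5 yields the same posets $\mathbb Q_{S_i}$ over $V[K]$ as over $V$. The two statements thus have the same truth values in $V[K]$ as in $V$.

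Work in $V[K]$. The map $\psi$ induces a countable partial injection on $\Gamma$. Extend it to a permutation $\pi$ of $\Gamma$.

For $i=1,2$, partition $\Omega$ according to the colour of $l$ and the value of $\mathrm{cut}_{S_i}(\mathrm{pos}(l))$. Every non-empty class has size $\aleph_1$. By (I2), the class with data $(\gamma,c)$ for $S_1$ is non-empty iff the class with data $(\pi(\gamma),\varphi[c])$ for $S_2$ is non-empty. The countable map $\psi$ respects this correspondence, so it extends to a permutation $\Psi$ of $\Omega$ that respects it too.

Now $\Psi$ induces an automorphism of $\mathbb H$, and $\Psi[\Omega_x]=\Omega_{\varphi(x)}$ for all $x\in S_1$. The definition of $\mathbb Q_S$ depends only on the order of $S$, the traces on $S$ of the ideals $\mathcal I_x$, and the models $M_x$, for $x\in S$. By (I1), $\Psi$ and $\varphi$ therefore induce an isomorphism from $\mathbb P_{S_1}$ onto $\mathbb P_{S_2}$. It sends $\dot a_l$ to $\dot a_{\Psi(l)}$ and $\dot d_x$ to $\dot d_{\varphi(x)}$. $\square$

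## 4. A TEMPLATE WITH LIMIT COPIES

Assume GCH and global square. Fix an uncountable cardinal $\mu$ and an uncountable regular $\theta\le\mu$.

*Global square*, which holds in the constructible universe [Jen72], provides a club $C_\delta\subseteq\delta$ of order type less than $\delta$ for each singular limit ordinal $\delta$. These clubs cohere: every limit point $\beta<\delta$ of $C_\delta$ is singular and satisfies $C_\beta=C_\delta\cap\beta$.

**Lemma 4.1.** *There is a function $\rho$ from $\mu$ to the uncountable regular cardinals $\le\mu$, with all values $\ge\aleph_2$ if $\mu\ge\aleph_2$, that has the following property. For each cardinal $\nu$ with $\aleph_2\le\nu<\mu$ there is a good $\chi\le\nu$ such that:*

$(*)$ *given countably many increasing sequences $\langle\zeta^n_\xi:\xi<\chi\rangle$ in $\mu$, there is an $\alpha<\chi$ of cofinality $\omega_1$ with $\rho(\sup_{\xi<\alpha}\zeta^n_\xi)>\nu$ for all $n$.*

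*Proof.* If $\mu$ is regular, let $\rho$ be constant with value $\mu$, and take $\chi=\aleph_2$.

Suppose that $\mu$ is singular. The cardinal $\chi_0:=\mathrm{cf}(\mu)^{++}$ is good and less than $\mu$. Define $o(\delta):=o(\mathrm{otp}\,C_\delta)$ if $\delta>\chi_0$ is a singular limit ordinal, and $o(\delta):=\delta$ otherwise.

We claim that, if $\langle\delta_\alpha:\alpha<\chi_0\rangle$ is continuous, non-decreasing and not eventually constant, then $o(\delta_\alpha)=\alpha$ for club many $\alpha$. We use induction on its supremum $\delta$. If $\delta=\chi_0$, then $\delta_\alpha=\alpha$ on a club. Otherwise $\delta$ is singular, and for club many $\alpha$ the ordinal $\delta_\alpha$ is a limit point of $C_\delta$ above $\chi_0$. For these $\alpha$ we have $o(\delta_\alpha)=o(\mathrm{otp}(C_\delta\cap\delta_\alpha))$. The induction hypothesis applies to the sequence $\langle\mathrm{otp}(C_\delta\cap\delta_\alpha):\alpha<\chi_0\rangle$, whose supremum is $\mathrm{otp}\,C_\delta<\delta$. This proves the claim.

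Choose regular cardinals $\mu_j$, $j<\mathrm{cf}(\mu)$, above $\chi_0$ and cofinal in $\mu$. Choose disjoint stationary sets $X_j\subseteq\{\alpha<\chi_0:\mathrm{cf}(\alpha)=\omega_1\}$. Put $\rho(\delta):=\mu_j$ if $o(\delta)\in X_j$, and $\rho(\delta):=\mu_0$ if there is no such $j$.

If $\nu<\chi_0$, then $\chi=\aleph_2$ works, because all values of $\rho$ exceed $\nu$. If $\nu\ge\chi_0$, take $\chi=\chi_0$. Choose $j$ with $\mu_j>\nu$, and choose $\alpha\in X_j$ in the countably many clubs given by the claim. $\square$

**Definition 4.2.** We define a tree of finite sequences whose entries are signed ordinals $\pm\zeta$ with $\zeta>0$. Each node $t$ has a rank $r(t)\le\omega_1$ and is either a *chain node* or a *free node*.

(i) The root $\emptyset$ is a chain node of rank $\omega_1$. Its children are the $\langle\zeta\rangle$ for $0<\zeta<\theta$.

(ii) Any other chain node $c$ has the children $c^\frown(\pm\zeta)$ for $0<\zeta<\omega_1$.

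(iii) Every child of a chain node is free and has the rank of its parent.

(iv) A free node $t$ with last entry $\pm\delta$ has the children $t^\frown(\pm\zeta)$ for $0<\zeta<\rho(t)$, where $\rho(t):=\rho(\delta)$. The child $t^\frown\zeta$ with $0<\zeta<r(t)$ is a chain node of rank $\zeta$. All other children of $t$ are free of rank $r(t)$.

Let $L$ be the set of nodes other than the root. Order the entries by $\dots<-2<-1<0<1<2<\dots$, and order $L$ lexicographically after padding each node with zeros. Every cone $[t]:=\{y\in L:y\supseteq t\}$ is convex.

For a chain node $c$ and $x\in L$, let $K_c^x$ be the union of those cones $[c^\frown\zeta]$, with $\zeta$ positive, that lie entirely below $x$. Let $\mathcal I_x$ be the ideal generated by the sets $K^x_c$ and the finite subsets of $L_x$.

**Lemma 4.3.** *$L$ is a template of size at most $\mu$, and it satisfies the hypothesis of Theorem 3.1.*

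*Proof.* The size, (T1) and (T2) are clear. The sets $L^\alpha:=\{y:y(0)<\alpha\}=K^{\langle\alpha\rangle}_\emptyset$, for $0<\alpha<\theta$, are as required in Theorem 3.1.

Suppose that $\langle x_n\rangle$ violates (T3). This sequence is decreasing. Let $c$ be a chain node of least rank such that almost all $x_m$ extend positive children of $c$. The root is a candidate, so $c$ exists. The positive children are well-ordered, so there are $\zeta$ and $n$ with $x_m\in[c^\frown\zeta]$ for all $m\ge n$.

Some $K_{c'}^{x_n}$ contains infinitely many $x_m$. It is convex, so it contains almost all of them. In particular, $c'$ is comparable with $c^\frown\zeta$. If $c'\subseteq c$, then $x_n$ and these $x_m$ extend the same child of $c'$, against the definition of $K^{x_n}_{c'}$. So $c'$ extends $c^\frown\zeta$. Then $r(c')<r(c)$, a contradiction. $\square$

A *subtree* is a subset of $L$ closed under non-empty initial segments.

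**Definition 4.4.** A sequence of subtrees $S_\xi=\{s^n_\xi:n<\omega\}$, $\xi<\chi$, with injective enumerations is *homogeneous* if the following hold.

(H1) It is a $\Delta$-system with some root $R$. The maps $s^n_\xi\mapsto s^n_{\xi'}$ fix $R$ and preserve $<$, $\subseteq$ and the property of being a chain node.

(H2) If $s^n_\xi$ is $\subseteq$-minimal in $S_\xi\smallsetminus R$, then $s^n_\xi=t_n{}^\frown(\varepsilon_n\zeta^n_\xi)$, where $t_n\in R\cup\{\emptyset\}$ and the sign $\varepsilon_n$ do not depend on $\xi$, and $\zeta^n_\xi$ increases with $\xi$.

**Lemma 4.5.** *If $\chi$ is good, then every $\chi$-sequence of enumerated countably infinite subtrees has a homogeneous subsequence of length $\chi$.*

*Proof.* The $\Delta$-system lemma and $2^{\aleph_0}<\chi$ give (H1). This implies all of (H2) except monotonicity. Moreover, for each relevant $n$ the ordinals $\zeta^n_\xi$ are pairwise distinct.

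For $\xi<\chi$ of cofinality $\omega_1$, let $\beta^n_\xi$ be the least member of $\{\zeta^n_\eta:\eta<\xi\}\cup\{\mu\}$ above $\zeta^n_\xi$. By Fodor's lemma and goodness, there is a stationary $X$ on which the sequence $\langle\beta^n_\xi\rangle_n$ has a constant value $\langle\beta^n\rangle_n$. If $\eta<\xi$ are in $X$ and $\zeta^n_\eta>\zeta^n_\xi$, then $\beta^n\le\zeta^n_\eta<\beta^n$, which is absurd. $\square$

The next result is the main property of the template.

**Theorem 4.6.** *Let $\nu$ be a cardinal and let $\chi\le\nu$ be good. Assume that either $\chi>\mu$, or else $\nu<\mu$ and $(*)$ holds. Let $S_\eta$, $\eta<\nu$, be countable subtrees such that $\langle S_\xi:\xi<\chi\rangle$ is homogeneous.*

*Then there are an $\alpha<\chi$ of cofinality $\omega_1$ and a set $S_*=\{s^n_*:n<\omega\}\subseteq L$ with the following property. For every $\eta<\nu$ and all large enough $\xi<\alpha$, the map that fixes $S_\eta$ and sends each $s^n_\xi$ to $s^n_*$ is an isomorphism from $S_\xi\cup S_\eta$ onto $S_*\cup S_\eta$.*

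*Proof.* If $S_\xi=R$ for all $\xi<\chi$, take $s^n_*:=s^n_0$ and $\alpha:=\omega_1$. By (H2), this is the case when $\chi>\mu$. So assume $\aleph_2\le\chi\le\nu<\mu$, and put $Z:=\bigcup_{\eta<\nu}S_\eta$.

*Step 1: the copy.* Apply $(*)$ to the sequences in (H2) to obtain $\alpha$. Put
$$\delta_n:=\sup_{\xi<\alpha}\zeta^n_\xi,\qquad u_n:=t_n{}^\frown(\varepsilon_n\delta_n).$$
Since $\delta_n\le\zeta^n_\alpha$, this is a node. The node $t_n$ has at least $\aleph_2$ children, so it is free or the root. Since $\mathrm{cf}(\delta_n)=\omega_1$, the node $u_n$ is free, and $r(u_n)=r(t_n)$. Also $\rho(u_n)>\nu$.

Let $U$ be the set of all $u_n$. For $u=t^\frown(\varepsilon\delta)\in U$, let $Y^u_\xi$ be the set of nodes of $S_\xi$ that extend some minimal $s^n_\xi$ with $u_n=u$. These sets partition $S_\xi\smallsetminus R$.

Choose an uncountable ordinal $i_u<\rho(u)$ above every $\zeta$ such that $u^\frown\zeta$ or $u^\frown(-\zeta)$ belongs to $Z$. Put
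$$t^*_u:=\begin{cases}u^\frown(-\varepsilon i_u)&\text{if }t\ne\emptyset,\\ u^\frown(-i_u)^\frown r&\text{if }t=\emptyset,\end{cases}$$
where $0<r<\omega_1$ exceeds all countable ordinals that occur in nodes of $Y^u_0$. In the first case, $t^*_u$ is free of the same rank as $t$. In the second case, it is a chain node of rank $r$.

We copy $Y^u_0$ above $t^*_u$. Take an increasing map $\pi$ on the ordinals that occur in $Y^u_0$, which fixes the countable ones and sends the others into $[\omega_1,\omega_2)$. In each node of $Y^u_0$, replace the initial segment $t$ by $t^*_u$ and each later entry $\pm\zeta$ by $\pm\pi(\zeta)$. There is one exception: if $t=\emptyset$, replace the first entries by non-zero countable ordinals in the same order.

The resulting sequences are nodes, because all values of $\rho$ are at least $\aleph_2$. The copying map preserves $<$ and $\subseteq$. It also preserves being a chain node. Indeed, the ranks of corresponding nodes agree, except that rank $\omega_1$ becomes rank $r$ when $t=\emptyset$, and this is harmless by the choice of $r$.

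Call the image $Y^u_*$, and let $s^n_*$ be the copy of $s^n_0$. For $s^n_0\in R$, put $s^n_*:=s^n_0$.

*Step 2: the order.* Fix $\eta<\nu$ and put $S':=R\cup S_\eta$. For $u=t^\frown(\varepsilon\delta)\in U$, put
$$\beta_u:=\sup\{\zeta<\delta:t^\frown(\varepsilon\zeta)\in S'\cup U\}.$$
Then $\beta_u<\delta$. Let $I_u$ be the union of the cones over the following *generators*:

- the nodes $t^\frown(\varepsilon\zeta)$ with $\beta_u<\zeta<\delta$;
- the nodes $u^\frown(-\varepsilon\zeta)$ with $i_u\le\zeta<\rho(u)$.

The first group ends exactly where $[u]$ begins, when moving in direction $\varepsilon$, and the second group is the adjacent end of $[u]$. So $I_u$ is convex.

If $u'\in U$ is a child of $u$, then the ordinal in its last entry is less than $i_u$, because it is at most some $\zeta^n_\alpha$. Together with the choice of $\beta_u$ and $i_u$, this shows that no generator belongs to $S'\cup U$, and that different members of $U$ share no generator. All proper initial segments of generators lie in $R\cup U\cup\{\emptyset\}$. Hence the sets $I_u$ are pairwise disjoint and are disjoint from $S'$.

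Since $\mathrm{cf}(\alpha)=\omega_1$, every large enough $\xi<\alpha$ satisfies $Y^u_\xi\subseteq I_u$ for all $u\in U$. Fix such a $\xi$. We also have $Y^u_*\subseteq I_u$. Put $S_1:=S_\xi\cup S_\eta$ and $S_2:=S_*\cup S_\eta$. The map $\varphi:S_1\to S_2$ in the statement fixes $S'$ and moves each $Y^u_\xi$ increasingly within $I_u$. So it is a well-defined increasing bijection.

*Step 3: (I2).* If $y$ belongs to no $I_u$, then $\varphi[\mathrm{cut}_{S_1}(y)]=\mathrm{cut}_{S_2}(y)$. It remains to compare the cuts given by points of $I_u$.

Let $Y$ be $Y^u_\xi$ or $Y^u_*$. We claim that the sets $\mathrm{cut}_Y(y)$, $y\in I_u$, are exactly $\emptyset$, $Y$ and the following sets, for $s\in Y$:
$$\mathrm{cut}_Y(s),\qquad\{s'\in Y:s'<[s]\},\qquad\{s'\in Y:s'<[s]\text{ or }s'\in[s]\}.$$
This list is described in terms of $<$ and $\subseteq$ on $Y$, so the claim gives (I2).

The last two sets are obtained from children $s^\frown(\pm\zeta)$ with $\zeta$ large. For $Y=Y^u_*$, the trivial cuts are obtained in the same way from children of $t^*_u$. For $Y=Y^u_\xi$, one trivial cut lies at an end of the cone over the minimal node with the least index, and the other is given by $t^*_u$.

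Conversely, let $y\in I_u\smallsetminus Y$ give a non-trivial cut. The minimal nodes of $Y$ have a common parent $p$ and a common sign, so $y$ properly extends $p$. Let $s$ be the longest initial segment of $y$ in $Y\cup\{p\}$, and suppose $y\supseteq s^\frown(\sigma\zeta)$, where $\sigma$ is a sign. If $s^\frown(\sigma\zeta')\in Y$ for some $\zeta'>\zeta$, take the least such $\zeta'$. Then $y$ gives the cut at one end of $[s^\frown(\sigma\zeta')]$. If there is no such $\zeta'$, then $s\ne p$ because the cut is non-trivial, and $y$ gives the cut at one end of $[s]$. This proves the claim.

*Step 4: (I1).* Fix $x\in S_1$. Note that $y\in K^x_c$ iff $y<x$ and $y$ extends a positive child of $c$ that $x$ does not extend.

The chain nodes $c$ for which $K^x_c$ can meet $S_1$ are the root and the chain nodes in $S_1$. The chain nodes $c$ for which $K^{\varphi(x)}_c$ can meet $S_2$ are the root, the chain nodes in $S_2$, and the nodes $t^*_u$ with $|u|=1$.

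Let $c\in S_1$ be a chain node. Then $\varphi$ maps the positive children of $c$ in $S_1$ onto the positive children of $\varphi(c)$ that have an extension in $S_2$. For $v\in S_1\smallsetminus U$ and $y\in S_1$, we have $v\subseteq y$ iff $\varphi(v)\subseteq\varphi(y)$. No child of $c$ is in $U$, so
$$\varphi[K^x_c\cap S_1]=K^{\varphi(x)}_{\varphi(c)}\cap S_2.$$

Now consider the root. For $u=\langle\delta\rangle\in U$, the members of $S_1$ with first entry in $(\beta_u,\delta)$ are exactly those of $Y^u_\xi$, and $\varphi$ changes their first entries to $\delta$. It changes no other first entries. Write $w:=\langle\varphi(x)(0)\rangle$. It follows that
$$\varphi[K^x_\emptyset\cap S_1]=\big(K^{\varphi(x)}_\emptyset\cup K^{\varphi(x)}_{t^*_w}\big)\cap S_2,$$
where the second term is omitted if $w\notin U$. For any other $u\in U$ of length $1$, the set $K^{\varphi(x)}_{t^*_u}$ is empty or contained in $K^{\varphi(x)}_\emptyset$.

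Thus $\varphi$ maps the trace of $\mathcal I_x$ on $S_1$ onto the trace of $\mathcal I_{\varphi(x)}$ on $S_2$. $\square$

## 5. APPLICATIONS

We can now prove the Main Theorem.

**Theorem 5.1.** *Assume GCH and global square. Let $C$ be admissible and let $\theta$ be regular, with either $\aleph_2\le\theta\le\min C$ or $\theta=\aleph_1=\min C$. Then some ccc poset forces $\mathrm{spec}=C$ and $\mathfrak b=\mathfrak d=\theta$.*

*Proof.* Put $\mu:=\min C$ and $\lambda:=\max C$. By clause 3 of admissibility, $\mathrm{cf}(\lambda)>\omega$. Let $L$ be the template of Definition 4.2 for $\mu$ and $\theta$. Take a set $\Gamma$ of size $\lambda$ and a surjection $k:\Gamma\to C$ that has the value $\lambda$ at $\lambda$ many colours. Let $\mathbb P$ be the poset of Section 2.

By Lemma 4.3 and Theorem 3.1, $\mathbb P$ forces $\mathfrak b=\mathfrak d=\theta$ and $C\subseteq\mathrm{spec}$. Since $|\Omega|=\lambda=\lambda^{\aleph_0}$, Corollary 2.7 shows that it forces $\mathfrak c=\lambda$. As $\mathfrak b\le\mathfrak a$, it remains to exclude each cardinal $\nu\notin C$ with $\theta\le\nu<\lambda$. By the assumption on $\theta$, such a $\nu$ is at least $\aleph_2$.

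*Choice of $\chi$.* We find a good $\chi\le\nu$ that satisfies the hypothesis of Theorem 4.6 and such that
$$\text{every }\kappa\in C\text{ satisfies }\kappa<\chi\text{ or }\kappa>\nu.\tag{$\dagger$}$$
If $\nu<\mu$, take $\chi$ from Lemma 4.1. If $\nu>\mu$, let $\sigma:=\sup(C\cap\nu)$ and distinguish two cases.

- If $\sigma=\nu$, then $\nu$ is regular by clause 2. So it is inaccessible, and we take $\chi:=\nu$.
- If $\sigma<\nu$, then $\mathrm{cf}(\sigma)>\omega$. Otherwise clauses 2 and 3 would give $\sigma^+\in C$, which is impossible because $\sigma<\sigma^+\le\nu$. Take $\chi:=\sigma^+$.

In both cases $\chi>\mu$.

*Homogenization.* Let $\langle\dot b_\eta:\eta<\nu\rangle$ be names for infinite subsets of $\omega$ that are forced to be pairwise almost disjoint. We find a name for an infinite set that is forced to be almost disjoint from all of them. This suffices: almost disjoint families of size $\nu$ exist in every $\mathbb P$-extension, so a name for a mad family below a condition can be modified to have this form.

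By Corollary 2.7, write
$$\dot b_\eta=g_\eta\big(\langle\dot a_{l^n_\eta}:n<\omega\rangle,\langle\dot d_{s^n_\eta}:n<\omega\rangle\big)$$
with $g_\eta$ Borel and with injective enumerations $W_\eta=\{l^n_\eta:n<\omega\}$ and $S_\eta=\{s^n_\eta:n<\omega\}$. We may assume that $S_\eta$ is a subtree containing all positions of $W_\eta$. Let $\Gamma_\eta$ be the set of colours of $W_\eta$.

Use Lemma 4.5, the $\Delta$-system lemma and $2^{\aleph_0}<\chi$. After reindexing, the first $\chi$ names satisfy the following.

(i) $\langle S_\xi:\xi<\chi\rangle$ is homogeneous, and all $g_\xi$ are the same function $g$.

(ii) The $W_\xi$ form a $\Delta$-system with root $W$, and the $\Gamma_\xi$ form a $\Delta$-system with root $\Gamma'$.

(iii) The maps $l^n_\xi\mapsto l^n_{\xi'}$ fix $W$, and they induce bijections from $\Gamma_\xi$ to $\Gamma_{\xi'}$ that fix $\Gamma'$.

(iv) Whether $\mathrm{pos}(l^n_\xi)=s^m_\xi$ does not depend on $\xi$.

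There are fewer than $\chi$ coordinates whose colour $\gamma\in\Gamma'$ has $k(\gamma)<\chi$. By discarding fewer than $\chi$ indices and using $(\dagger)$, we may also assume:

(v) if a member of $W_\xi\smallsetminus W$ has colour $\gamma\in\Gamma'$, then $k(\gamma)>\nu$.

*The new name.* Let $\alpha$ and $S_*$ be given by Theorem 4.6. Choose an injection $\gamma\mapsto\gamma_*$ on $\Gamma_0$ that fixes $\Gamma'$ and sends every other colour to a colour of size $\lambda$ outside $\bigcup_{\eta<\nu}\Gamma_\eta$.

For $l^n_0\in W$, put $l^n_*:=l^n_0$. If $l^n_0\notin W$ has position $s^m_0$ and colour $\gamma$, choose $l^n_*$ with position $s^m_*$ and colour $\gamma_*$. By (v), $k(\gamma_*)>\nu$, so these coordinates can be chosen pairwise distinct and outside $\bigcup_{\eta<\nu}W_\eta$. Put
$$\dot b_*:=g\big(\langle\dot a_{l^n_*}:n<\omega\rangle,\langle\dot d_{s^n_*}:n<\omega\rangle\big).$$

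Fix $\eta<\nu$. All but countably many $\xi<\alpha$ satisfy
$$\xi\ne\eta,\qquad W_\xi\cap W_\eta\subseteq W,\qquad\Gamma_\xi\cap\Gamma_\eta\subseteq\Gamma'.$$
Choose such a $\xi$ large enough for Theorem 4.6, and let $\varphi$ be the isomorphism that it gives.

Let $\psi$ fix $W_\eta$ and send each $l^n_\xi$ to $l^n_*$. By (ii)–(iv) and the choice of the $l^n_*$, this is a well-defined injection that satisfies the hypotheses of Lemma 3.3 together with $\varphi$.

The poset $\mathbb P$ forces that $\dot b_\xi$ is infinite and $\dot b_\xi\cap\dot b_\eta$ is finite. By Lemma 3.3, it forces that $\dot b_*$ is infinite and $\dot b_*\cap\dot b_\eta$ is finite. Since $\eta$ was arbitrary, the family is forced not to be maximal. $\square$

**Corollary 5.2.** *Assume $V=L$. Let $C$ be a set of uncountable cardinals that is closed under singular limits and has a maximum of uncountable cofinality. Then some ccc poset forces*
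$$\mathrm{spec}=C\cup\{\kappa^+:\kappa\in C,\ \mathrm{cf}(\kappa)=\omega\}.$$
*In particular, every non-empty finite set of cardinals of uncountable cofinality is the mad spectrum of a ccc extension.*

*Proof.* The displayed set is admissible. $\square$

**Remark 5.3.** The hypotheses on $C$ in Corollary 5.2 hold for $\mathrm{spec}$ in ZFC. So these ZFC restrictions are the only ones, except possibly at successors of members of countable cofinality.

Clause 3 was used to get $\mathrm{cf}(\lambda)>\omega$ and in the choice of $\chi$. If $\kappa\in C$ has countable cofinality, the supports of $\kappa^+$ many names can cover every countable set of coordinates of a colour of size $\kappa$. Then the coordinates $l^n_*$ cannot be chosen as above. The first case that we cannot decide is the following.

**Question 5.4.** Is it consistent that $\mathfrak a=\aleph_\omega$ and there is no mad family of size $\aleph_{\omega+1}$?
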